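# Which forms of infinite jump activity can be tested?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which hypotheses of infinite jump activity can be told apart from finite activity when an Itô semimartingale is observed at high frequency. A counting statistic gives consistent tests, with either hypothesis as the null. It needs only locally bounded characteristics and a prescribed, arbitrarily slow, rate of growth for the number of small jumps. Such a rate is also necessary. The statistic attains an exact detection boundary, constant included, and a variant of it remains consistent under microstructure noise.

## 1. Introduction

Models for asset prices disagree on how often prices jump. In the jump-diffusions descending from Merton (1976), a bounded time interval contains finitely many jumps. In the variance gamma model of Madan and Seneta (1990), or the CGMY model of Carr et al. (2002), it can contain infinitely many.

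Suppose that an Itô semimartingale $X$ is sampled at the times $i\Delta_n$ in $[0,T]$, with $T$ fixed and $\Delta_n\to0$. For $u\ge0$ let
$$N(u)=\#\{s\in(0,T]:|\Delta X_s|>u\}.$$
The question is whether the observed outcome lies in
$$\Omega_T^f=\{N(0)<\infty\}\qquad\text{or in}\qquad\Omega_T^i=\{N(0)=\infty\}.$$

The closest earlier work, and to our knowledge still the most general, is Aït-Sahalia and Jacod (2011), called AJ below. Their Theorem 3 tests finite activity at a prescribed level. It requires a nonvanishing Brownian part whose volatility is an Itô semimartingale. Its power statement requires regularity of the Lévy measures and leaves out the variance gamma model, which AJ reach only with a fixed critical value. Their Theorem 6 tests infinite activity, for stable-like jumps with a constant index $\beta$ and a remainder of index below $\beta/2$. AJ describe the unrestricted problem, $\Omega_T^f$ against $\Omega_T^i$, as the ideal one. They also show that their statistics break down under additive noise, and they leave open whether consistent tests exist under more general noise.

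This paper proves four things.

First, all the structural conditions just listed can be dropped. It suffices that $N(u)$ exceed a prescribed function $g(u)$, which may tend to infinity as slowly as we wish when $u\to0$. One choice of $g$ covers every infinite-activity hypothesis of AJ, in both testing problems (Theorem 2).

Second, the same holds under i.i.d. noise with an arbitrary law, under the noise of Jacod et al. (2009), and under Gaussian noise followed by rounding (Theorem 3).

Third, the remaining condition cannot be weakened. On models with an independent Brownian component, every test is asymptotically dominated by a counting test (Theorem 4). A family of infinite Lévy measures can be tested against finite activity if and only if its tails admit a common lower bound $g$ (Theorem 5). In particular, the unrestricted problem has no solution.

Fourth, we find how many jumps the data can certify. For a Lévy process with volatility $\sigma>0$ and a Lévy tail $\overline F$ that is regularly varying with index $-\beta$, the answer is asymptotically
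$$T\,\overline F\Big(\sigma\sqrt{(2-\beta)\Delta_n\log(1/\Delta_n)}\Big).$$
Our statistic attains this number without knowledge of $\sigma$ or $\beta$ (Theorem 6).

Identifying jumps through large increments is a classical idea; see Mancini (2009) and Lee and Hannig (2010). Counts of large increments were used by Aït-Sahalia and Jacod (2009) and Bull (2016) to estimate the index of stable-like jumps. Reiß (2013) and Mies (2020) study that index for Lévy processes. Local averaging against noise is taken from Jacod et al. (2009). It was applied to the index by Jing, Kong and Liu (2011), and to the presence of jumps by Aït-Sahalia, Jacod and Li (2012). What we add is a two-sided comparison between a corrected count and the true number of jumps, valid with no condition on the shape of the Lévy measures.

On the negative side, Neumann and Reiß (2009) observed that small jumps and Brownian motion cannot be separated uniformly. Theorems 4 and 5 concern pointwise consistency, which is a weaker demand. Their compactness argument follows the topological approach of Dembo and Peres (1994); see Boeken et al. (2026) and Sutherland (2026) for recent work in that line. That only lower bounds on the number of jumps can be certified parallels Donoho (1988). Theorem 6 uses the martingale embedding of Bass (1983). Related constructions are the Gaussian approximation of small jumps by Carpentier, Duval and Mariucci (2021), and the imitation of Gaussian variance by jumps in Liu (2026).

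Section 2 sets out the model and Section 3 the tests. Section 4 contains the optimality results, and all proofs are in Section 5. The results are asymptotic, and we make no claim about finite samples.

## 2. The model

### 2.1. The basic assumption

The process $X$ is a real Itô semimartingale on a space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Its characteristics, for the truncation function $x1_{\{|x|\le1\}}$, are
$$\int_0^tb_s\,ds,\qquad\int_0^t\sigma_s^2\,ds,\qquad dt\,F_t(dx).$$

**Assumption 1.** There are stopping times $T_k\uparrow\infty$ such that, for $t<T_k$,
$$|b_t|+\sigma_t^2+\int(x^2\wedge1)F_t(dx)\le k.\tag{1}$$

We call such a process, together with its filtered space, a *model*. Assumption 1 is weaker than the weakest assumption of AJ, which also bounds $F_t(\mathbb R)$ where it is finite. The volatility may vanish and need not be càdlàg. We write $\mathcal S_K$ for the class of models in which the left side of (1) is at most $K$ at all times.

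### 2.2. Gauges of activity

A *gauge* is a nonincreasing function $g:(0,1]\to[0,\infty)$ with $g(u)\to\infty$ as $u\to0$. An event $A$ is *$g$-active* if
$$\mathbb P\big(A\cap\{N(u)\le g(u)\}\big)\to0\qquad\text{as }u\to0.$$
Such an event is almost surely contained in $\Omega_T^i$. To relate this notion to the Lévy measures, put
$$\overline F_s(u)=F_s(\{|x|>u\}),\qquad H_s(u)=\int_{|x|\le u}x^2F_s(dx),\qquad\Lambda(u)=\int_0^T\overline F_s(u)\,ds.$$

**Lemma 1.** (a) *In each model, $\Omega_T^i$ is $g$-active for some gauge $g$.*

(b) *An event on which $\Lambda(u)/g(u)\to\infty$ is $g$-active.*

(c) *We have $\liminf_{u\to0}\Lambda(u)/\log(1/u)>0$ whenever, for a set of times $s\le T$ of positive Lebesgue measure, one of the following holds:*
$$\liminf_{u\to0}u^\gamma\overline F_s(u)>0\quad\text{for some }\gamma>0,\tag{2}$$
$$\liminf_{u\to0}H_s(u)/u^2>0\quad\text{and}\quad H_s(u)/u\to0.\tag{3}$$

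AJ work with three sets of infinite activity.

- On $\Omega_T^{i,\Gamma>0}$, condition (2) holds by definition.
- On $\Omega_T^{i\beta}$, under their Assumption 6, it holds with $\gamma=\beta$.
- On $\Omega_T^{i,\Gamma=0}$, the first half of (3) follows from the definition of the set. The second half follows from the last line of their Assumption 5. In both cases take $p=2$.

Under their Assumption 3 or 4, these sets exhaust $\Omega_T^i$. Hence all infinite-activity hypotheses treated by AJ are $g_0$-active, where
$$g_0(u)=\sqrt{\log(1/u)}.$$

The same gauge covers cases that AJ exclude, such as $F=\sum_{k\ge1}2^{k\beta}\delta_{2^{-k}}$ with $0<\beta<2$. Slower gauges cover thinner measures, such as those with density $1/(|x|\log(1/|x|))$ near $0$.

## 3. The tests

### 3.1. Size and power

Let $\Delta_i^nX=X_{i\Delta_n}-X_{(i-1)\Delta_n}$ for $1\le i\le m_n=[T/\Delta_n]$. A *test* is a sequence $\varphi_n$ of $[0,1]$-valued Borel functions of these increments, read as rejection probabilities. As in AJ, the hypotheses are events. The asymptotic size for $\Omega_0$ and the asymptotic power for $\Omega_1$ are
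$$\sup_{A\subset\Omega_0}\limsup_n\mathbb E(\varphi_n\mid A),\qquad\inf_{A\subset\Omega_1}\liminf_n\mathbb E(\varphi_n\mid A).$$
Here $A$ ranges over events of positive probability. Statements about a hypothesis of probability zero are regarded as void.

### 3.2. Corrected counts

We may assume $\Delta_n<1/e$. Put
$$\ell_n=(\log(1/\Delta_n))^{1/4},\qquad r_n=\ell_n\sqrt{\Delta_n},\qquad J_n=\lceil\ell_n^4\rceil,\qquad w_n=\ell_n^8\sqrt{\Delta_n}.$$
With $U_n(u)=\#\{i\le m_n:|\Delta_i^nX|>u\}$, our statistic is
$$\widehat N_n=\max_{1\le j\le J_n}\Big(U_n\big((j+1)r_n\big)-\frac{U_n(jr_n)}{\ell_n}\Big)^+.\tag{4}$$

The correction has a simple purpose. A path without large jumps that has crossed one level rarely reaches the next within the same sampling interval. The subtracted term therefore absorbs all exceedances not caused by jumps. This is true at every level, so we may maximize over the levels without estimating the volatility.

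**Theorem 1.** *Under Assumption 1, for every $\varepsilon\in(0,1)$,*
$$\mathbb P\Big((1-\varepsilon)N(w_n)\le\widehat N_n\le N\big(\sqrt{\Delta_n}\big)\Big)\to1.$$
*The convergence is uniform over $\mathcal S_K$, for each $K$.*

### 3.3. The two null hypotheses

One statistic serves for both problems. Given a gauge $g$, choose
$$k_n\to\infty,\qquad k_n\le g(w_n)/2\ \text{ for large }n,\qquad C_n=\{\widehat N_n>k_n\}.\tag{5}$$

**Theorem 2.** *Under Assumption 1, for every $g$-active event $A$,*
$$\mathbb P(C_n\cap\Omega_T^f)\to0,\qquad\mathbb P(A\setminus C_n)\to0.$$
*Consequently, for every $a\in[0,1)$:*

(a) *the test $a+(1-a)1_{C_n}$ has asymptotic size $a$ for the null $\Omega_T^f$, and asymptotic power $1$ for the alternative $A$;*

(b) *the test $a+(1-a)1_{C_n^c}$ has asymptotic size $a$ for the null $A$, and asymptotic power $1$ for the alternative $\Omega_T^f$.*

With $g=g_0$, this gives the size and power guarantees of Theorems 3 and 6 of AJ, for larger hypotheses and under Assumption 1 alone.

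Both error probabilities of $C_n$ vanish, so randomization serves only to raise the size to exactly $a$. In (a), one may instead take the union of $C_n$ and the critical region of AJ. Under their assumptions this nonrandomized test has size $a$ for their null. It rejects whenever theirs does, and it has power $1$ on every $g$-active event.

### 3.4. Microstructure noise

Suppose now that we observe $Y_j^n=X_{j\Delta_n}+\varepsilon_j^n$, the noise being defined on an extension of the space.

**Assumption 2.** For each $n$, the $\varepsilon_j^n$ are independent conditionally on $\mathcal F$. There are a characteristic function $\chi$ and a finite $\mathcal F$-measurable variable $\Xi$ such that, for all $n,j$ and $\theta\in(0,1]$,
$$\big|\mathbb E(e^{\mathrm i\theta\varepsilon_j^n}\mid\mathcal F)-\chi(\theta)\big|\le\Xi\,\theta^2.$$

Any i.i.d. noise independent of $\mathcal F$ qualifies, with $\Xi=0$ and no moment condition. Conditionally independent and centered noise with locally bounded conditional variance qualifies with $\chi=1$. This includes the noise of Jacod et al. (2009).

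Put $q_n=[\Delta_n^{-3/4}]$, $h_n=q_n\Delta_n$, $v_n=\Delta_n^{1/20}$ and $\theta_n=v_n^2$. Define
$$\overline Y_l=\frac1{q_n\theta_n}\sum_{j=(l-1)q_n+1}^{lq_n}e^{\mathrm i\theta_nY_j^n},\qquad\widetilde N_n=\#\big\{2\le l<[T/h_n]:|\overline Y_{l+1}-\overline Y_{l-1}|>3v_n\big\}.$$
Nothing about the noise needs to be known. We have not optimized the exponents.

**Theorem 3.** *Under Assumptions 1 and 2,*
$$\mathbb P\big(N(25v_n)\le\widetilde N_n\le3N(0)\big)\to1.\tag{6}$$
*Hence Theorem 2 holds for $C_n=\{\widetilde N_n>k_n\}$, provided $k_n\to\infty$ and $k_n\le g(\sqrt{v_n})$.*

The same tests work when i.i.d. Gaussian noise $\eta_j$ is added and the sum is then rounded to a fixed grid. Let $f(x)$ be the mean of the rounded value of $x+\eta_j$. Its derivative is a multiple of a periodized Gaussian density, so $f'$ and $f''$ are bounded and $f'\ge c>0$. By Itô's formula $f(X)$ is a model. It has the same jump times as $X$, and it is observed with conditionally centered noise of bounded variance. Applying (6) to $f(X)$ gives (6) for $X$ with $25v_n/c$ in place of $25v_n$. This suffices, since $25v_n/c\le\sqrt{v_n}$ for large $n$.

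## 4. Optimality

### 4.1. The testable hypotheses

By Lemma 1(a), every model has a gauge. The only restriction in Theorem 2 is that the gauge is chosen in advance. We now show that every test makes such a choice.

Call a model *mollified* if $X=Z+cW'$, where $Z$ is a model, $c>0$ is a constant, and $W'$ is a Brownian motion independent of the filtration of $Z$. The jumps of a mollified model are unrestricted.

**Theorem 4.** *Let $a\in[0,1)$, and let $\varphi_n$ be any test whose asymptotic size for $\Omega_T^f$ is at most $a$ in every mollified model. Then there is a gauge $g$ such that, in every mollified model and for every event $A$ of positive probability,*
$$\liminf_n\mathbb E(\varphi_n\mid A)\le a+(1-a)\liminf_{u\to0}\mathbb P\big(N(u)>g(u)\mid A\big)\le\liminf_n\mathbb E(\varphi_n^g\mid A).\tag{7}$$
*Here $\varphi_n^g$ is the test of Theorem 2(a) with $k_n=g(w_n)/2$.*

*Suppose only that $\limsup_n\mathbb E\varphi_n\le a$ for all Lévy processes with $\sigma>0$ and finite Lévy measure. Then, for some gauge $g$, (7) holds with $A=\Omega$ for all Lévy processes with $\sigma>0$.*

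In particular, an event of a mollified model on which $\varphi_n$ has power $1$ must be $g$-active. For Lévy processes we obtain an explicit criterion.

**Theorem 5.** *For a set $\mathcal L$ of infinite Lévy measures, the following are equivalent.*

(i) *There is a gauge $g$ such that each $F\in\mathcal L$ satisfies $\overline F(u)\ge g(u)$ for all $u$ below some $u_F>0$.*

(ii) *Some test has asymptotic size $0$ for $\Omega_T^f$ in every model, and asymptotic power $1$ for every Lévy process with Lévy measure in $\mathcal L$.*

(iii) *For some $a<1$, some test satisfies $\limsup_n\mathbb E\varphi_n\le a$ for all Lévy processes with $\sigma>0$ and finite Lévy measure, and $\liminf_n\mathbb E\varphi_n>a$ for all Lévy processes with characteristics $(0,1,F)$, $F\in\mathcal L$.*

*For each $\beta\in[0,2)$, these conditions fail for the set of all infinite Lévy measures with Blumenthal–Getoor index $\beta$.*

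Thus no test of $\Omega_T^f$ against $\Omega_T^i$ has size at most $a$ and power above $a$ in all models. Replacing $\varphi_n$ by $1-\varphi_n$, we also see that no test of $\Omega_T^i$ against $\Omega_T^f$ has size at most $a<1$ and power $1$ in all models.

The criterion is unchanged under i.i.d. noise with any given law. Sufficiency of (i) follows from Theorem 3. For necessity, take $X_0=0$ and average the test over the noise.

### 4.2. The detection boundary

The last result is quantitative. For an integer $k$, let $\mathcal S_K(k)$ be the class of models in $\mathcal S_K$ with $N(0)\le k$ almost surely. We ask for the largest $k_n$ such that an infinite-activity process can be separated from all of $\mathcal S_K(k_n)$.

**Theorem 6.** *Let $X$ be a Lévy process with characteristics $(b,\sigma^2,F)$, where $\sigma>0$ and $F$ is infinite. Suppose that $\overline F$ is regularly varying at $0$ with index $-\beta$, where $\beta\in[0,2)$. Let $K>|b|+\sigma^2+\int(x^2\wedge1)F(dx)$, and put*
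$$u_n^*=\sigma\sqrt{(2-\beta)\Delta_n\log(1/\Delta_n)},\qquad\lambda_n=T\,\overline F(u_n^*).$$

(a) *For any integers $k_n\ge0$, we have $\sup_{\mathcal S_K(k_n)}\mathbb P(\widehat N_n>k_n)\to0$. If $\limsup k_n/\lambda_n<1$, then $\mathbb P(\widehat N_n>k_n)\to1$ for the process $X$.*

(b) *If $\liminf k_n/\lambda_n>1$, there are $X^n\in\mathcal S_K(k_n)$ such that the total variation distance between the laws of $(\Delta_i^nX)_{i\le m_n}$ and $(\Delta_i^nX^n)_{i\le m_n}$ tends to $0$. So no test has power at $X$ asymptotically above its maximal rejection probability over $\mathcal S_K(k_n)$.*

*In particular, $\widehat N_n/\lambda_n\to1$ in probability for the process $X$.*

The volatility of $X^n$ varies within each sampling interval, as Assumption 1 allows. We do not claim the same boundary for a null restricted to smooth volatilities.

## 5. Proofs

The letter $C$ denotes constants that do not depend on $n$. In Sections 5.2 to 5.4 they depend only on $K$ and $T$. We take $n$ large and often drop it from the notation.

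### 5.1. Proof of Lemma 1

(a) Choose $u_k\le1$ strictly decreasing to $0$ with $\mathbb P(\Omega_T^i\cap\{N(u_k)\le k\})\le1/k$. The gauge
$$g=k\ \text{ on }(u_{k+1},u_k],\qquad g=0\ \text{ on }(u_1,1]\tag{8}$$
has the required property, since $N$ is nonincreasing.

(b) Let $N_t(u)$ and $\Lambda_t(u)$ be defined on $[0,t]$ instead of $[0,T]$. The process $\exp(-N_t(u)+(1-e^{-1})\Lambda_t(u))$ is a positive local martingale. Hence
$$\mathbb P\big(N(u)\le g(u),\ \Lambda(u)\ge2g(u)\big)\le e^{-(1-2/e)g(u)}\to0.$$

(c) By Fatou's lemma, it suffices to show that each of (2) and (3) implies $\liminf\overline F_s(u)/\log(1/u)>0$. This is clear for (2). Under (3), there are $c>0$ and $y_0\in(0,1)$ with $H_s(y)\ge cy^2$ for $y\le y_0$. For $u<y_0^2$, Fubini's theorem gives
$$\overline F_s(u)\ge\int_{\sqrt u}^{y_0}\frac{2(H_s(y)-H_s(u))}{y^3}\,dy\ge2c\log\frac{y_0}{\sqrt u}-\frac{H_s(u)}u.$$
The last term tends to $0$. ∎

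### 5.2. Two lemmas

For $y\in(0,1]$, let $X^{[y]}$ be $X$ with its jumps of size greater than $y$ removed. The size of a jump always means its absolute value.

**Lemma 2.** *Let $X\in\mathcal S_K$, let $\tau$ be a finite stopping time, and let $h,u\in(0,1]$ and $x>0$. Then*
$$\mathbb E\big(\#\{s\in(\tau,\tau+h]:|\Delta X_s|>u\}\mid\mathcal F_\tau\big)\le Kh/u^2,\tag{9}$$
$$\mathbb P\Big(\sup_{s\le h}|X_{\tau+s}-X_\tau|\ge u\ \Big|\ \mathcal F_\tau\Big)\le5Kh/u^2,\tag{10}$$
$$\mathbb P\Big(\sup_{s\le h}\big|X^{[\sqrt h]}_{\tau+s}-X^{[\sqrt h]}_\tau\big|\ge x\sqrt h\ \Big|\ \mathcal F_\tau\Big)\le2e^{2K-x}.\tag{11}$$

*Proof.* Inequality (9) follows from $\overline F_t(u)\le K/u^2$. Next, $X^{[y]}-X_0$ is the sum of a drift of rate at most $K/y$ and a martingale $M$ with $|\Delta M|\le y$ and $d\langle M\rangle_t\le K\,dt$.

For (10), take $y=u$. We may assume $Kh/u\le u/2$, since otherwise the bound exceeds $1$. Then (9) and Doob's inequality give $Kh/u^2+4Kh/u^2$.

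For (11), take $y=\sqrt h$, so that the drift contributes at most $K\sqrt h$. Since $e^z-1-z\le z^2$ for $|z|\le1$, the processes $\exp(\pm(M_{\tau+s}-M_\tau)/\sqrt h-Ks/h)$ are supermartingales. The maximal inequality gives (11). ∎

The next lemma compares two counts without any information on their order of magnitude.

**Lemma 3.** *Let $(\mathcal G_i)_{0\le i\le m}$ be a filtration and let $B_i\in\mathcal G_i$. Let $R_i$ be nonnegative integer-valued variables with $\mathbb E(R_i\mid\mathcal G_{i-1})\le p\,\mathbb P(B_i\mid\mathcal G_{i-1})$. Then for $\varepsilon\in(0,1]$,*
$$\mathbb P\Big(\sum_{i=1}^mR_i>\varepsilon\sum_{i=1}^m1_{B_i}\Big)\le\frac{2p(1+\log m)}\varepsilon.$$

*Proof.* Put $V_i=1+\sum_{j\le i}1_{B_j}$. Then
$$\mathbb E\frac{\sum_iR_i}{V_m}\le\mathbb E\sum_i\frac{R_i}{V_{i-1}}\le p\,\mathbb E\sum_i\frac{1_{B_i}}{V_{i-1}}\le p\sum_{k=1}^m\frac1k.$$
On the event in question we have $\sum_iR_i\ge\varepsilon V_m/2$. Indeed, if $V_m=1$ then $\sum_iR_i\ge1$, and otherwise $V_m-1\ge V_m/2$. Markov's inequality concludes. ∎

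### 5.3. Proofs of Theorems 1 and 2

By stopping at $T_k$, it suffices to prove the uniform statement in Theorem 1. So let $X\in\mathcal S_K$. Put $t_i=i\Delta$ and $\mathcal G_i=\mathcal F_{t_i}$. For a level $y>0$, define
$$\tau_i=\inf\{t>t_{i-1}:|X_t-X_{t_{i-1}}|>y\},\qquad D_i=\{\tau_i\le t_i\}.$$
On $D_i$ we have
$$|X_{\tau_i-}-X_{t_{i-1}}|\le y\le|X_{\tau_i}-X_{t_{i-1}}|.\tag{12}$$
We apply Lemma 2 at the times $\tau_i\wedge t_i$, with $h=\Delta$.

*Step 1: the upper bound.* Fix $j\le J$. Take $y=(j+\frac12)r$ and $B_i=\{|\Delta_i^nX|>jr\}$. By (12), $B_i$ contains $D_i\cap\{|X_{t_i}-X_{\tau_i}|<r/2\}$. Since $\Delta/r^2\to0$, (10) gives
$$\mathbb P(B_i\mid\mathcal G_{i-1})\ge\tfrac12\mathbb P(D_i\mid\mathcal G_{i-1}).\tag{13}$$

Let $R_i$ indicate that $|\Delta_i^nX|>(j+1)r$ and that $(t_{i-1},t_i]$ contains no jump of size greater than $\sqrt\Delta$. If $R_i=1$, then $D_i$ occurs, and (12) gives
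$$\big|X_{t_i}^{[\sqrt\Delta]}-X_{\tau_i}^{[\sqrt\Delta]}\big|\ge r/2-\sqrt\Delta=(\ell/2-1)\sqrt\Delta.$$
By (11) and (13), Lemma 3 applies with $p=Ce^{-\ell/2}$. Take $\varepsilon=1/\ell$ there and sum over $j$. Outside an event of probability at most $C\ell^9e^{-\ell/2}$, we obtain for all $j\le J$
$$U_n((j+1)r)\le N(\sqrt\Delta)+U_n(jr)/\ell.$$
This gives $\widehat N_n\le N(\sqrt\Delta)$.

*Step 2: large jumps produce large increments.* Take $u=w_n/4$, $y=2u$ and $B_i=\{|\Delta_i^nX|>u\}$. Then (13) holds by the same argument. Let $N_i$ and $N_i'$ count the jumps of size greater than $4u$ in $(t_{i-1},t_i]$ and in $(\tau_i,t_i]$. No such jump occurs in $(t_{i-1},\tau_i)$. Therefore
$$N_i\le1_{D_i}(1+N_i')\le1_{B_i}+R_i,\qquad\text{where } R_i=1_{D_i}\big(N_i'+1_{\{|X_{t_i}-X_{\tau_i}|\ge u\}}\big).$$
By (9), (10) and (13), Lemma 3 applies with $p=C\ell^{-16}$, and $p\log m_n\to0$. By (9), the interval $(t_{m_n},T]$ contains a jump of size greater than $w_n$ with probability at most $K\ell^{-16}$. So, with probability tending to $1$ uniformly,
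$$N(w_n)\le(1+\varepsilon)U_n(w_n/4)\le(1+\varepsilon)U_n((J+1)r).\tag{14}$$

*Step 3: the correction is small at some level.* Write $a_j=U_n(jr)$, a nonincreasing sequence bounded by $m_n$. If $a_{J+1}\ge1$, some $j\le J$ satisfies $a_j/a_{j+1}\le m_n^{1/J}\le3$. Hence
$$\widehat N_n\ge(1-3/\ell)\,a_{J+1},$$
and this also holds if $a_{J+1}=0$. Together with (14), it proves Theorem 1.

For Theorem 2, take $\varepsilon=1/2$. Outside an event of vanishing probability,
$$C_n\subset\{N(0)>k_n\},\qquad C_n^c\subset\{N(w_n)\le g(w_n)\}.$$
The two limits follow, and they imply (a) and (b). ∎

### 5.4. Proof of Theorem 3

Put $\mathbf e(x)=e^{\mathrm i\theta x}/\theta$. This map is $1$-Lipschitz, and
$$|\mathbf e(x)-\mathbf e(x')|\ge|x-x'|/2\qquad\text{if }\theta|x-x'|\le\pi.\tag{15}$$
Let $\overline X_l$ be the average of $\mathbf e(X_t)$ over the sampling times in the block $I_l=((l-1)h,lh]$.

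*Step 1: the noise.* Given $\mathcal F$, the variable $\overline Y_l$ has variance at most $1/(q\theta^2)$, and its mean is within $\Xi v^2$ of $\chi(\theta)\overline X_l$. There are at most $T/h$ blocks, and $1/(hq\theta^2v^2)=O(\Delta^{1/5})$. By Chebyshev's inequality, with probability tending to $1$,
$$\max_l|\overline Y_l-\chi(\theta)\overline X_l|\le v/2.\tag{16}$$
Also $1/2\le|\chi(\theta)|\le1$. The remaining probability estimates concern only $X$, so we may assume $X\in\mathcal S_K$ with $K\ge1$.

*Step 2: the upper bound.* Apply (11) to each window $I_{l-1}\cup I_l\cup I_{l+1}$. Outside an event of probability at most $Ch^{-1}e^{-v/\sqrt{3h}}\to0$, the path stays within $v$ of its starting value on every window without jumps. For such a window $|\overline X_{l+1}-\overline X_{l-1}|\le2v$, so by (16) the index $l$ is not counted. Each jump lies in at most three windows. Hence $\widetilde N_n\le3N(0)$.

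*Step 3: the lower bound.* Let $S_0=0$ and $S_{k+1}=\inf\{t>S_k:|X_t-X_{S_k}|>v\}$. Put $c=1/(10K)$. By (10), on $\{S_k\le T\}$ we have $S_{k+1}-S_k>cv^2$ with conditional probability at least $1/2$. At most $1+T/(cv^2)$ such gaps begin in $[0,T]$. Thus $\sum_k\mathbb P(S_k\le T)\le C/v^2$. Using (10) again,
$$\mathbb P\big(S_k\le T\text{ and }S_{k+1}-S_k\le2h\text{ for some }k\big)\le Ch/v^4\to0.$$

We discard this event. We also discard the event that a jump of size greater than $v$ occurs in $(T-2h,T]$, and the event $\{2\theta\sup_{t\le T}|X_t|>\pi\}$. Both have vanishing probability.

A jump of size greater than $25v$ in $(0,T]$ must occur at some $S_k$ with $k\ge1$. Let $I_l$ be its block. Then $2\le l<[T/h]$, and
$$I_{l-1}\subset[S_{k-1},S_k),\qquad I_{l+1}\subset[S_k,S_{k+1}).$$
So $\overline X_{l-1}$ is within $v$ of $\mathbf e(X_{S_{k-1}})$, and $\overline X_{l+1}$ is within $v$ of $\mathbf e(X_{S_k})$. Since $|X_{S_k}-X_{S_{k-1}}|>24v$, (15) gives $|\overline X_{l+1}-\overline X_{l-1}|>10v$. Then (16) gives $|\overline Y_{l+1}-\overline Y_{l-1}|>4v$.

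Distinct jumps of this size lie in distinct blocks, which proves (6). The statement on tests follows as for Theorem 2. ∎

### 5.5. Proofs of Theorems 4 and 5

The second inequality in (7) follows from Theorem 1 with $\varepsilon=1/2$. We prove the first.

Call $X$ *$K$-tame* if $X=B+M+cW'$, where:

- $B$ is adapted and $K$-Lipschitz, with $B_0=0$;
- $M$ is a martingale with $M_0=0$ and $|\Delta M|\le K$, and $M_t^2-Kt$ is a supermartingale;
- $W'$ is a Brownian motion independent of $(B,M)$, and $c\in[1/K,K]$.

We may use the augmented filtration of $(B,M)$ in the first two conditions. The second implies $d\langle M\rangle_t\le K\,dt$. Now $\langle M\rangle=\langle M^c\rangle+x^2*\nu$, where $\nu$ compensates the jumps of $M$. So $B+M$ has absolutely continuous characteristics and lies in $\mathcal S_{3K}$. A tame process is therefore a mollified model.

*Step 1: a uniform bound.* Let $\mathcal C(K,n_0,p)$ be the class of pairs $(X,A)$ such that $X$ is $K$-tame, $\mathbb P(A)\ge1/K$, and $\mathbb E(\varphi_n\mid A)\ge p$ for all $n\ge n_0$. Let $\rho\ge0$ satisfy $a+(1-a)\rho<p$. We claim that for each integer $k$ there is $u>0$ with
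$$\mathbb P(N(u)>k\mid A)>\rho\qquad\text{for all }(X,A)\in\mathcal C(K,n_0,p).\tag{17}$$

If not, there are pairs $(X^j,A_j)$ in the class with $\mathbb P(N^j(1/j)>k\mid A_j)\le\rho$. Square-integrable martingales starting at $0$ whose predictable brackets are C-tight form a tight sequence in the Skorokhod space [Jacod and Shiryaev (2003), Theorem VI.4.13]. Hence $(B^j,M^j,W'^j,c_j,1_{A_j})$ is tight. Passing to a subsequence and using Skorokhod's representation, we may assume that it converges almost surely to some $(B,M,W',c,1_A)$. Then $\mathbb P(A)\ge1/K$. Put $X=B+M+cW'$. We verify three properties of this limit.

First, $X$ is $K$-tame. The bound $\mathbb E|M_t^j-M_s^j|^2\le K|t-s|$ passes to $M$, by Fatou's lemma on a dense set of times and then by right continuity. So $M$ has no fixed time of discontinuity, and $M_t^j\to M_t$ almost surely for each $t$. The Burkholder–Rosenthal inequality bounds $\mathbb E|M_t^j|^4$ uniformly in $j$. The martingale and supermartingale relations, tested against nonnegative bounded continuous functions of finitely many past values, therefore pass to the limit. The other conditions are clearly preserved.

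Second, $\mathbb P(\Omega_T^i\mid A)\le\rho$. Almost surely $X$ does not jump at $T$, and each of its jumps is a limit of jumps of $X^j$, in time and in size. So $N(u)\le\liminf_jN^j(1/j)$ for all $u>0$. Fatou's lemma gives $\mathbb P(N(u)>k\mid A)\le\rho$, and we let $u\to0$.

Third, $\mathbb E(\varphi_n\mid A)\ge p$ for each $n\ge n_0$. Because of the independent Brownian term, the increment vectors of all the $X^j$ and of $X$ have densities bounded by $D=(K^2/(2\pi\Delta_n))^{m_n/2}$. By Lusin's theorem, $\varphi_n$ agrees with a continuous $[0,1]$-valued function outside a set of Lebesgue measure at most $\eta$. Substituting this function changes each expectation by at most $D\eta$. Since $\eta>0$ is arbitrary,
$$\mathbb E\big(\varphi_n(X^j)1_{A_j}\big)\to\mathbb E\big(\varphi_n(X)1_A\big).$$

Now apply the size condition to $A\cap\Omega_T^f$ in the model $X$. It gives
$$p\le\limsup_n\mathbb E(\varphi_n\mid A)\le a+(1-a)\mathbb P(\Omega_T^i\mid A)\le a+(1-a)\rho<p.$$
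This contradiction proves (17).

*Step 2: the gauge.* Enumerate the quadruples $(K,n_0,p,\rho)$ as above, with $K,n_0$ integers and $p,\rho$ rational. Choose $u_k\le1$ strictly decreasing to $0$ so that (17) holds with $u=u_k$ for the first $k$ quadruples. Define $g$ by (8). For each quadruple and each pair in its class,
$$\liminf_{u\to0}\mathbb P(N(u)>g(u)\mid A)\ge\rho.$$

Let $X$ be tame and $\mathbb P(A)>0$. If $p<\liminf_n\mathbb E(\varphi_n\mid A)$, then $(X,A)\in\mathcal C(K,n_0,p)$ for some $K$ and $n_0$. Taking the supremum over admissible $p$ and $\rho$ proves the first inequality in (7) for tame processes. The inequality is trivial when its left side is at most $a$.

*Step 3: localization.* Let $X=Z+cW'$ be mollified. Stop $Z-Z_0$ at $T_k$, remove its jumps of size greater than $k$, and add $cW'$. The result is tame. It has the same increments and jumps as $X$ on $[0,T]$, outside an event of probability $\eta_k\to0$. The terms in (7) change by at most $\eta_k/\mathbb P(A)$, so (7) holds for $X$.

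For the Lévy statement, restrict the classes to $A=\Omega$, deterministic linear $B$, and Lévy $M$. These restrictions pass to the limit in Step 1. The limit has $\mathbb P(\Omega_T^i)\le\rho<1$, so its Lévy measure is finite, and the weaker size condition gives the contradiction. Step 3 needs no stopping. This proves Theorem 4. ∎

*Proof of Theorem 5.* Under (i), Lemma 1(b) shows that $\Omega$ is $\sqrt g$-active for each Lévy process with $F\in\mathcal L$. Theorem 2 then gives (ii). Clearly (ii) implies (iii).

Under (iii), Theorem 4 gives a gauge $g$ with $\liminf_{u\to0}\mathbb P(N(u)>g(u))>0$ for each $F\in\mathcal L$. By Markov's inequality,
$$T\,\overline F(u)\ge g(u)\,\mathbb P(N(u)>g(u)).$$
So (i) holds with the gauge $\sqrt g$.

Finally, let $g$ and $\beta$ be given. Choose inductively a strictly decreasing sequence $x_k\in(0,2^{-k}]$ with $g(x_k)>\sum_{j<k}x_j^{-\beta}$. The measure $F=\sum_kx_k^{-\beta}\delta_{x_k}$ is infinite, and $\int|x|^pF(dx)<\infty$ exactly when $p>\beta$. It is therefore a Lévy measure of index $\beta$. Yet $\overline F(x_k)<g(x_k)$ for all $k$. ∎

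### 5.6. Proof of Theorem 6

*Step 1: preliminary estimates.* Put
$$z=\sqrt{(2-\beta)\log(1/\Delta)},\qquad\delta=e^{-z^2/2}=\Delta^{1-\beta/2},$$
so that $u^*=\sigma z\sqrt\Delta$. We have $\lambda_n\to\infty$, and regular variation gives, for fixed $c>0$,
$$\frac{\overline F(cu^*)}{\overline F(u^*)}\to c^{-\beta},\qquad\Delta\overline F(u^*)=\delta^{1+o(1)},\qquad\int_{|x|\le u^*}x^2F(dx)\le\delta^{1+o(1)}.\tag{18}$$

Fix $\alpha\in(0,1)$ and write $X=X_0+X'+X''$. Here $X'$ is the Brownian part plus the compensated jumps of size at most $\alpha u^*$. The process $X''$ is independent of $X'$ and has characteristics $(b,0,1_{\{|x|>\alpha u^*\}}F)$. It is a compound Poisson process plus a drift, and the drift moves by at most $K\Delta/(\alpha u^*)=o(u^*)$ in time $\Delta$.

We have $X'_\Delta=\sigma\sqrt\Delta\,(G+S)$, with $G$ standard normal and $S$ independent of $G$. The variable $S$ is centered and infinitely divisible, without Gaussian part, and its Lévy measure is carried by $[-\alpha z,\alpha z]$. By (18), $s:=\delta\vee\operatorname{Var}S=\delta^{1+o(1)}$. The Lévy–Khintchine formula gives
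$$\mathbb Ee^{tS}\le\exp\big(se^{|t|\alpha z}/(\alpha z)^2\big).$$
Take $|t|=\log(1/s)/(\alpha z)$. Chernoff's and Chebyshev's inequalities then give, for fixed $\gamma>0$,
$$\mathbb P(|S|>\gamma z)\le\delta^{\gamma/\alpha+o(1)},\qquad\mathbb P(|S|>z^{-2})\le\delta^{1+o(1)}.\tag{19}$$

For $\alpha<\gamma<1<\kappa$, let $E=\{|S|\le\gamma z,\ |G+S|\le\kappa z\}$. Then, for some $c>0$,
$$\begin{aligned}\mathbb P(E^c)&\le\mathbb P(|S|>\gamma z)+\mathbb P(|G|>\kappa z-1)+\mathbb P(|S|>1)\,\mathbb P(|G|>(\kappa-\gamma)z)\\&\le\delta^{\gamma/\alpha+o(1)}+\delta^{\kappa^2+o(1)}+\delta^{1+(\kappa-\gamma)^2+o(1)}\le\delta^{1+c}.\end{aligned}\tag{20}$$

*Step 2: proof of (a).* The first assertion follows from Theorem 1. For the second, take $\alpha=1/2$ and fix $\zeta>1$. Let $j$ be the least integer with $jr\ge\zeta u^*$. Then $j\le J$ and $(j+1)r/u^*\to\zeta$. By (18) and (20), used with $\kappa\in(1,\zeta)$,
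$$\mathbb P(|\Delta_1^nX|>jr)\le\Delta\overline F(u^*/2)+\delta^{1+c}\le C\Delta\overline F(u^*).$$
So $U_n(jr)/\ell=o_{\mathbb P}(\lambda_n)$.

Next consider the event that $X''$ has exactly one jump in $(0,\Delta]$, and that its size exceeds $\zeta^2u^*$. This event is independent of $X'_\Delta=o_{\mathbb P}(u^*)$. Hence
$$\mathbb P\big(|\Delta_1^nX|>(j+1)r\big)\ge(1-o(1))\,\Delta\overline F(\zeta^2u^*).$$
The binomial variable $U_n((j+1)r)$ thus has mean at least $(\zeta^{-2\beta}-o(1))\lambda_n\to\infty$. It follows that $\widehat N_n\ge(\zeta^{-2\beta}-o_{\mathbb P}(1))\lambda_n$. Taking $\zeta$ close to $1$ proves (a).

*Step 3: on $E$, the increment is a Lipschitz image of a Gaussian.* For (b), choose $\alpha<1$ with $\alpha^{-\beta}<\liminf k_n/\lambda_n$. Choose $\gamma\in(\alpha,1)$, and then $\kappa>1$ with $2\kappa\gamma-\gamma^2<1$. Put $q=\mathbb P(E^c)>0$, and let $\Phi$ be the standard normal distribution function. Given $E$, the variable $G+S$ has density
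$$p(y)=\frac{\Phi'(y)}{1-q}\,\mathbb E\big(e^{yS-S^2/2}1_{\{|S|\le\gamma z\}}\big),\qquad|y|\le\kappa z.$$
On $\{|S|\le z^{-2}\}$ the exponential is $1+O(1/z)$. On $\{z^{-2}<|S|\le\gamma z\}$ it is at most $\delta^{-(2\kappa\gamma-\gamma^2)}$, so by (19) this set contributes $o(1)$. Hence there are $d=d_n\to1$ with
$$1/d\le p/\Phi'\le d\qquad\text{on }[-\kappa z,\kappa z].$$

Let $\Psi$ be the distribution function of $p$, and put $f=\Psi^{-1}\circ\Phi$. We bound $f'$ by comparing isoperimetric profiles, a standard device; see Bobkov (2010). The function $I=\Phi'\circ\Phi^{-1}$ is concave, symmetric about $1/2$, and vanishes at $0$.

Let $y=f(x)\le0$, so that $\Psi(y)\le d\,\Phi(y)$. If $\Psi(y)\le\Phi(y)$, then $I(\Psi(y))\le I(\Phi(y))$ by monotonicity on $[0,1/2]$. Otherwise concavity gives $I(\Psi(y))\le d\,I(\Phi(y))$. In both cases
$$\Phi'(x)=I(\Psi(y))\le d\,\Phi'(y).$$
The case $y\ge0$ is symmetric. Therefore $0<f'(x)=\Phi'(x)/p(y)\le d^2$.

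*Step 4: a martingale with at most one jump.* Take three independent objects: a Brownian motion $\widetilde W$, an exponential time $\tau$ of rate $\mu=-\log(1-q)$, and a variable $\xi$ distributed as $G+S$ given $E^c$. Use the filtration generated by $\widetilde W_t$, $1_{\{\tau\le t\}}$ and $\xi1_{\{\tau\le t\}}$.

Following Bass (1983), put $V_t=\mathbb E(f(\widetilde W_1)\mid\widetilde W_t)$ for $t\le1$. This is a continuous martingale bounded by $\kappa z$, with volatility $\mathbb E(f'(\widetilde W_1)\mid\widetilde W_t)\le d^2$.

The variable $f(\widetilde W_1)1_{\{\tau>1\}}+\xi1_{\{\tau\le1\}}$ has the law of $G+S$. Its conditional expectations form the martingale
$$L_t=\xi1_{\{\tau\le t\}}+\Big(e^{-\mu(1-t)}V_t+\big(1-e^{-\mu(1-t)}\big)\mathbb E\xi\Big)1_{\{\tau>t\}},\qquad L_0=0.$$
The volatility of $L$ is at most $d^2$. Its only possible jump is $\xi-L_{\tau-}$, which arrives at rate $\mu\le2q$. So its jump compensator is absolutely continuous in time, with second moment per unit time at most
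$$Cq(\mathbb E\xi^2+z^2)\le C\big(\mathbb E(G^21_{E^c})+s+qz^2\big)=:\eta_n\to0.$$

*Step 5: proof of (b).* Concatenate independent copies of $\sigma\sqrt\Delta\,L_{t/\Delta}$ over the successive sampling intervals, independently of $X''$. Call the resulting martingale $\widetilde X$. Then $\widetilde X+X''$ has exactly the same law of observed increments as $X$.

The squared volatility of $\widetilde X$ is at most $\sigma^2d^4$, and its Lévy measures satisfy $\int x^2\widetilde F_t(dx)\le\sigma^2\eta_n$. Its drift $-\int_{|x|>1}x\widetilde F_t(dx)$ is also bounded by $\sigma^2\eta_n$. Hence $\widetilde X+X''\in\mathcal S_K$ for large $n$.

On $[0,T]$, the process $X''$ has a Poisson number of jumps, with mean $(\alpha^{-\beta}+o(1))\lambda_n$. The mean number of jumps of $\widetilde X$ is at most $(m_n+1)q$, which is $o(\lambda_n)$ by (18) and (20). So the sum has fewer than $k_n$ jumps with probability tending to $1$. Stopping it at its $k_n$th jump gives the required $X^n\in\mathcal S_K(k_n)$.

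Finally, apply (b) with $k_n=\lceil(1+\varepsilon)\lambda_n\rceil$. The first assertion of (a) then gives $\mathbb P(\widehat N_n>k_n)\to0$ for $X$. Together with Step 2, this yields $\widehat N_n/\lambda_n\to1$ in probability. ∎

## References

Aït-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. *Ann. Statist.* **37** 2202–2244.

Aït-Sahalia, Y. and Jacod, J. (2011). Testing whether jumps have finite or infinite activity. *Ann. Statist.* **39** 1689–1719.

Aït-Sahalia, Y., Jacod, J. and Li, J. (2012). Testing for jumps in noisy high frequency data. *J. Econometrics* **168** 207–222.

Bass, R. F. (1983). Skorokhod imbedding via stochastic integrals. In *Séminaire de Probabilités XVII*. Lecture Notes in Math. **986** 221–224. Springer.

Bobkov, S. G. (2010). Perturbations in the Gaussian isoperimetric inequality. *J. Math. Sci.* **166** 225–238.

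Boeken, P., Skapinakis, E., Genin, K. and Mooij, J. M. (2026). Topological criteria for hypothesis testing with finite-precision measurements. arXiv:2601.13946.

Bull, A. D. (2016). Near-optimal estimation of jump activity in semimartingales. *Ann. Statist.* **44** 58–86.

Carpentier, A., Duval, C. and Mariucci, E. (2021). Total variation distance for discretely observed Lévy processes: A Gaussian approximation of the small jumps. *Ann. Inst. Henri Poincaré Probab. Stat.* **57**. arXiv:1810.02998.

Carr, P., Geman, H., Madan, D. B. and Yor, M. (2002). The fine structure of asset returns: An empirical investigation. *J. Business* **75** 305–332.

Dembo, A. and Peres, Y. (1994). A topological criterion for hypothesis testing. *Ann. Statist.* **22** 106–117.

Donoho, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16** 1390–1420.

Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: The pre-averaging approach. *Stochastic Process. Appl.* **119** 2249–2276.

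Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

Jing, B.-Y., Kong, X.-B. and Liu, Z. (2011). Estimating the jump activity index under noisy observations using high-frequency data. *J. Amer. Statist. Assoc.* **106** 558–568.

Lee, S. S. and Hannig, J. (2010). Detecting jumps from Lévy jump diffusion processes. *J. Financial Economics* **96** 271–290.

Liu, Y. (2026). Volatility of volatility and leverage under infinite-variation jumps: A square-root law. arXiv:2612.00542.

Madan, D. B. and Seneta, E. (1990). The variance gamma (V.G.) model for share market returns. *J. Business* **63** 511–524.

Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. *Scand. J. Statist.* **36** 270–296.

Merton, R. C. (1976). Option pricing when underlying stock returns are discontinuous. *J. Financial Economics* **3** 125–144.

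Mies, F. (2020). Rate-optimal estimation of the Blumenthal–Getoor index of a Lévy process. *Electron. J. Stat.* **14**. arXiv:1906.08062.

Neumann, M. H. and Reiß, M. (2009). Nonparametric estimation for Lévy processes from low-frequency observations. *Bernoulli* **15** 223–248.

Reiß, M. (2013). Testing the characteristics of a Lévy process. *Stochastic Process. Appl.* **123** 2808–2828.

Sutherland, D. J. (2026). Conditional independence is not (quite) pointwise testable. arXiv:2609.24221.
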